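\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,tabularx}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dw}{{\downarrow}}
\newcommand{\sinit}{s^{\mathit{init}}}
\newcommand{\act}[1]{\xrightarrow{#1}}
\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\ES}{\textup{EXPSPACE}}
\newcommand{\Cov}{\textup{\textsc{Coverability}}}
\newcommand{\PB}{\textup{\textsc{Phase-Boundedness}}}

\title{The Exact Complexity of Parameterized Verification\\ over Trees of Fixed Depth}
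\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Safety checking for finite-state processes that synchronize by rendez-vous
along the edges of a tree is decidable when the depth of the tree is bounded.
For a fixed depth $d\geq 2$, Delpy, Muscholl and Sutre placed the problem
between the fast-growing classes $\FF_{\Omega_{d-1}}$ and $\FF_{\Omega_d}$,
where $\Omega_d$ is a tower of $d$ copies of $\omega$. We close this gap at
every depth: the problem is $\FF_{\omega\cdot 2}$-complete for $d=2$ and
$\FF_{\Omega_{d-1}}$-complete for $d\geq 3$. The same holds for coverability
in nested counter systems. We also answer their other open question, by showing
that it is $2\ES$-complete to decide whether all runs respect a given bound on
the number of phases. If this bound is written in binary, then both this problem
and phase-bounded safety checking are $3\ES$-complete.
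\end{abstract}

\section{Introduction}

A protocol that is meant to run on any number of processes has infinitely many
instances, and parameterized verification asks for their correctness all at
once. How hard this is depends on the way processes are connected. For
finite-state processes communicating by rendez-vous, safety is decidable when a
controller talks to interchangeable clients~\cite{GS92}, and it is undecidable
when the processes are linearly ordered~\cite{AK86}.

Trees of bounded depth lie between these two cases. Delpy, Muscholl and
Sutre~\cite{DMS26} recently showed that, over trees of a fixed depth $d\geq2$,
safety checking is $\FF_{\Omega_{d-1}}$-hard and belongs to $\FF_{\Omega_d}$.
Here $\Omega_1=\omega$ and $\Omega_{h+1}=\omega^{\Omega_h}$. They also
determined the complexity when each process is limited to $k$ \emph{phases}, a
phase being a period during which it talks only to its parent or only to its
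children. They left two questions open: the exact complexity at fixed depth,
and how to decide whether all runs of a system respect a given phase bound.

Consider, as an example of depth two, a server whose children are sessions, each
session keeping its pending jobs as children of its own. The server can get rid
of all the jobs of a session at once, by abandoning the session and opening a new
one. This trick does not apply to the sessions themselves, because no process
sits above the server to replace it. So the system has resets below the root, but
none at the root. The known upper bound comes from a model with resets at every
level and does not use this difference.

Our main result (Theorem~\ref{thm:main}) is that safety checking at depth $d$ is
\[
\FF_{\omega\cdot2}\text{-complete for }d=2,
\qquad\qquad
\FF_{\Omega_{d-1}}\text{-complete for every }d\geq3 .
\]
Since the fast-growing hierarchy is strict, neither of the earlier bounds is
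tight at depth two, and the earlier upper bound is tight at no depth. The proof
bounds shortest runs by two nested bad sequences. The outer one consists of trees
of depth $d-1$, and the inner ones consist of tuples of such trees. Passing to
tuples costs a factor $\omega$ in the ordinal index. This factor is absorbed when
$d\geq3$, and it accounts for the exception at $d=2$.

We then turn to phases. The bound $k$ is fixed or unary in~\cite{DMS26}, and we
show that safety checking is $3\ES$-complete for binary $k$, already at depth two
(Theorem~\ref{thm:binary}). Finally, deciding whether all runs have at most $k$
phases is $\ES$-, $2\ES$- or $3\ES$-complete, according to whether $k$ is fixed,
unary or binary (Theorem~\ref{thm:pb}).

\emph{Related work.}
Over trees of depth $d$, our systems are equivalent~\cite{DMS26} to the
$d$-nested counter systems ($d$-NCS) of Decker and Thoma~\cite{DT16}, who gave an
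$\FF_{\Omega_{2d}}$ upper bound for coverability. Balasubramanian and
Schmidt~\cite{BS26} proved that coverability is $\FF_{\Omega_d}$-complete once
resets are added. Both bounds of~\cite{DMS26} rest on their theorem, and we use
the resulting lower bound for $d\geq3$ as it stands. Our treatment of nested
multisets (Lemma~\ref{lem:reify}) is a variant of the analysis in~\cite{BS26},
which builds on~\cite{SS11,RV17}.

The work closest to ours in technique is that of Lazi\'c and Schmitz~\cite{LS16},
who proved that coverability in $\nu$-Petri nets is
$\FF_{\omega\cdot2}$-complete. Our lower bound at depth two is a reduction from
their problem, which has served in a similar way for
nets-within-nets~\cite{DMP25}. For the upper bound, they decompose the sets
computed by the backward algorithm into ideals, and show that the unboundedly
repeated (``star'') parts of the relevant ideals decrease. The two-level shape of
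our argument comes from their proof, and our \emph{reservoirs} play the role of
the star parts. We replace ideal decompositions by an exchange argument, in the
spirit of Rackoff~\cite{Rac78}, that works at every depth.

\smallskip
The proof of one technical lemma is deferred to the appendix.

\section{Definitions}

We use the model of~\cite{DMS26}. Given a finite set $\Sigma$ of messages, an
\emph{action} is a downward synchronization $\dw a$, an upward synchronization
$\up a$ (for $a\in\Sigma$), or the internal action $\tau$.

\begin{definition}
A \emph{parametrized communicating automaton} (PCA) is a triple
$\Aa=(S,\Delta,\sinit)$, made of a finite set $S$ of states, a finite set
$\Delta$ of transitions between states labelled by actions, and an initial state
$\sinit$.
\end{definition}

A \emph{configuration} is a finite unordered rooted tree whose nodes, called
\emph{processes}, are labelled by states. A single node has depth $0$. A
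\emph{step} $C\to C'$ keeps the tree and changes labels in one of two ways.
Either one process takes a $\tau$-transition, or a process takes a
$\dw a$-transition while one of its children takes an $\up a$-transition. A
configuration is \emph{initial} if all its labels are $\sinit$, and a \emph{run}
is a finite sequence of steps from an initial configuration.

Let $k\geq1$. A run is \emph{$k$-phase-bounded} if the sequence of
synchronizations of each process can be cut into at most $k$ factors, each
entirely upward or entirely downward. A state $s_f$ is \emph{$(d,k)$-coverable}
if some $k$-phase-bounded run over a tree of depth at most $d$ brings the root to
$s_f$. The value $\infty$ for $d$ or $k$ lifts the corresponding restriction. We
study the following two problems, where each of $d$ and $k$ is either fixed or
added to the input.

\begin{center}
\begin{tabularx}{0.9\textwidth}{lX}
\toprule
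\multicolumn{2}{c}{$(d,k)$-\Cov}\\
\midrule
\textbf{Input:} & A PCA $\Aa$ and a state $s_f$.\\
\textbf{Question:} & Is $s_f$ $(d,k)$-coverable?\\
\midrule
\multicolumn{2}{c}{$(d,k)$-\PB}\\
\midrule
\textbf{Input:} & A PCA $\Aa$.\\
\textbf{Question:} & Is every run of $\Aa$ over every tree of depth at most $d$
$k$-phase-bounded?\\
\bottomrule
\end{tabularx}
\end{center}

Safety is the complement of coverability, and all the classes that we consider
are closed under complement. The following results are known.

\begin{theorem}[\cite{DMS26}]\label{thm:known}\leavevmode
\begin{enumerate}
\item $(1,\infty)$-\Cov\ is $\ES$-complete. For each fixed $d\geq2$,
$(d,\infty)$-\Cov\ is $\FF_{\Omega_{d-1}}$-hard, belongs to $\FF_{\Omega_d}$, and
is polynomially equivalent to coverability for $d$-NCS.
\item Let $d\in\{2,3,\dots\}\cup\{\infty\}$ be fixed, or let $d$ be given in
unary. Then $(d,k)$-\Cov\ is $\ES$-complete for each fixed finite $k$, and
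$2\ES$-complete for $k$ given in unary.
\end{enumerate}
\end{theorem}

The tables in Figure~\ref{fig:results} show what we add.

\begin{figure}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
 & $d=1$ & $d=2$ & fixed $d\geq3$\\
\hline
$(d,\infty)$-\Cov & $\ES$ \cite{DMS26}
 & $\FF_{\omega\cdot2}$ (Thm~\ref{thm:main})
 & $\FF_{\Omega_{d-1}}$ (Thm~\ref{thm:main})\\
\hline
\end{tabular}

\medskip
\begin{tabular}{|c|c|c|}
\hline
$2\leq d\leq\infty$ & \Cov & \PB\\
\hline
$k$ fixed & $\ES$ \cite{DMS26} & $\ES$ (Thm~\ref{thm:pb})\\
$k$ unary & $2\ES$ \cite{DMS26} & $2\ES$ (Thm~\ref{thm:pb})\\
$k$ binary & $3\ES$ (Thm~\ref{thm:binary}) & $3\ES$ (Thm~\ref{thm:pb})\\
\hline
\end{tabular}
\caption{Each problem is complete for the class shown.}
\label{fig:results}
\end{figure}

\begin{remark}\label{rem:devices}
Our reductions use two devices from~\cite{DMS26}. A \emph{controller} is a finite
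automaton over downward actions that contains the target state and is entered from
$\sinit$ by a $\tau$-transition. If a process other than the root becomes a
controller, then it never synchronizes with its parent, so it has no influence on
the root. A \emph{counter} $c$ is provided by transitions
\[
\sinit\act{\up\m{inc}_c}\m{one}_c\act{\up\m{dec}_c}\m{dead}.
\]
The value of $c$ at a process is the number of its children in state $\m{one}_c$.
The process increments it with $\dw\m{inc}_c$, which needs an unused child, and
decrements it with $\dw\m{dec}_c$.
\end{remark}

\section{Depth-bounded PCA}

In this section there is no bound on phases. We first collect the tools for
measuring complexity. We then prove the lower bound at depth two, followed by the
upper bound at all depths.

\subsection{Ordinals and nested multisets}\label{sec:tools}

All ordinals are below $\varepsilon_0$. The \emph{size} of an ordinal with Cantor
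normal form $\alpha=\omega^{\alpha_1}+\dots+\omega^{\alpha_r}$, where
$\alpha_1\geq\dots\geq\alpha_r$, is $N(\alpha)=\sum_i(1+N(\alpha_i))$. We write
$\oplus$ and $\otimes$ for the natural sum and product. These operations are
strictly monotone (the product when the other factor is nonzero), and they satisfy
\[
N(\alpha\oplus\beta)=N(\alpha)+N(\beta),\qquad
N(\alpha\otimes\beta)\leq N(\alpha)N(\beta).
\]
The ordinals below $\omega^\beta$ are closed under $\oplus$, and those below
$\omega^{\omega^\gamma}$ are closed under both operations.

We follow~\cite{Sch16} for the fast-growing functions. They are given by
$F_0(x)=x+1$, $F_{\alpha+1}(x)=F_\alpha^{x+1}(x)$ and
$F_\lambda(x)=F_{\lambda(x)}(x)$, with the fundamental sequences
$(\gamma+\omega^{\beta+1})(x)=\gamma+\omega^\beta\cdot(x+1)$ and
$(\gamma+\omega^\lambda)(x)=\gamma+\omega^{\lambda(x)}$. The class
$\mathscr{F}_{<\kappa}$ contains the functions computable in time bounded by a
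finite iterate of some $F_\alpha$ with $\alpha<\kappa$. The class $\FF_\kappa$
contains the problems decidable in time $F_\kappa(p(n))$ for some
$p\in\mathscr{F}_{<\kappa}$, and hardness refers to reductions in
$\mathscr{F}_{<\kappa}$. For $\kappa\geq3$, allowing time elementary in
$F_\kappa(p(n))$ does not change the class~\cite[Section~4]{Sch16}.

We use the length function theorem for ordinals in the following form.

\begin{theorem}[\cite{Sch14,Sch16}]\label{thm:length}
Let $\kappa\geq\omega$ and let $q$ be primitive recursive. There is an increasing
$p\in\mathscr{F}_{<\kappa}$ such that, for every $n$, each sequence
$\omega^\kappa>\gamma_0>\dots>\gamma_L$ with $N(\gamma_j)\leq q(n+j)$ for all $j$
satisfies $L\leq F_\kappa(p(n))$.
\end{theorem}

To obtain this form, assume that $q$ is strictly increasing with
$q(0)\geq N(\omega^\kappa)$, and put $g(x)=q(x+1)$. All coefficients occurring in
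$\gamma_j$ are at most $q(n+j)\leq g^j(q(n))$. By~\cite[Section~3.3]{Sch14}, the
length of the sequence is then at most the Cicho\'n function
$g_{\omega^\kappa}(q(n))$, and hence at most the Hardy function
$g^{\omega^\kappa}(q(n))$. The latter is $F_\kappa$ relativized to $g$. As $g$ is
primitive recursive and $\kappa\geq\omega$, it is bounded by $F_\kappa(p(n))$ for
a suitable $p$ \cite[Section~4 and Appendix~A]{Sch16}.

\smallskip
A \emph{normed order} is a partial order $(A,\preceq)$ with a map
$\|\cdot\|:A\to\Nat$. Finite sets are ordered by equality and have norm $0$. In a
disjoint sum $A\sqcup B$, elements of different summands are incomparable. A
product $A\times B$ is ordered componentwise, and norms are added. The set $\MM(A)$
of finite multisets over $A$ has norm $\|M\|=\sum_{x\in M}(1+\|x\|)$, counted with
multiplicity. We let $M\preceq M'$ if some injection sends every member of $M$ to a
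member of $M'$ that dominates it.

A sequence $z_1,z_2,\dots$ is \emph{bad} if $z_i\not\preceq z_j$ whenever $i<j$. A
\emph{reflection} $A\hookrightarrow B$ is a map $\rho$ such that
$\|\rho(x)\|\leq\|x\|$, and $\rho(x)\preceq\rho(y)$ implies $x\preceq y$.
Reflections compose, send bad sequences to bad sequences, and lift to sums,
products and multisets.

With $\alpha=\omega^{\alpha_1}+\dots+\omega^{\alpha_r}$ we associate the normed
order $W_\alpha=\MM(W_{\alpha_1})\sqcup\dots\sqcup\MM(W_{\alpha_r})$. So $W_0$ is
empty and $W_1$ is a singleton. From $\MM(A\sqcup B)\cong\MM(A)\times\MM(B)$ we get
norm-preserving isomorphisms
\begin{equation}\label{eq:iso}
W_{\alpha\oplus\beta}\cong W_\alpha\sqcup W_\beta,\qquad
W_{\alpha\otimes\beta}\cong W_\alpha\times W_\beta,\qquad
W_{\omega^\alpha}\cong\MM(W_\alpha).
\end{equation}
The next lemma turns bad sequences into descending sequences of ordinals. We need a
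size bound that is uniform in $\alpha$, and give a proof in
Appendix~\ref{app:reify}.

\begin{lemma}\label{lem:reify}
There is a monotone primitive recursive function $e$ with the following property.
For every $\alpha$ and every bad sequence $z_1,\dots,z_r$ over some
$A\hookrightarrow W_\alpha$, there are ordinals $\alpha>\alpha_1>\dots>\alpha_r$
such that, for all $i$,
\[
N(\alpha_i)\leq e\bigl(\max\{N(\alpha),\,i,\,\|z_1\|,\dots,\|z_i\|\}\bigr).
\]
\end{lemma}

\subsection{Lower bound for depth two}

A \emph{$\nu$-Petri net} has a finite set $P$ of places and finitely many
transitions. A marking is a multiset in $\MM(\Nat^P)$, with one vector for each
name. A transition is given by vectors $u_1,\dots,u_a$ and $v_1,\dots,v_b$ in
$\Nat^P$, with $a\leq b$. To fire it, one selects $a$ distinct members
$y_1,\dots,y_a$ of the marking with $y_i\geq u_i$, replaces each $y_i$ by
$y_i-u_i+v_i$, and adds $v_{a+1},\dots,v_b$ as new members. The coverability
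problem asks whether a marking $M_0$ can reach some $M\succeq M_f$.

\begin{theorem}[\cite{LS16}]
Coverability for $\nu$-Petri nets is $\FF_{\omega\cdot2}$-complete.
\end{theorem}

We represent a name by a child of the root that has one counter for each place (see
Remark~\ref{rem:devices}). For every index $i$ used by a transition and every
$o\in\{\m{inc}_c,\m{dec}_c\mid c\in P\}$, our PCA contains the following paths, with
fresh intermediate states:
\[
\sinit\act{\up\m{new}_i}\m{sel}_i,\qquad
\m{idle}\act{\up\m{pick}_i}\m{sel}_i\act{\up\m{free}_i}\m{idle},\qquad
\m{sel}_i\act{\up(i,o)}\cdot\act{\dw o}\cdot\act{\up\m{ack}}\m{sel}_i .
\]
The controller simulates a transition by a \emph{round}, in which it performs, in
this order:
\begin{enumerate}
\item $\dw\m{pick}_1\cdots\dw\m{pick}_a\;\dw\m{new}_{a+1}\cdots\dw\m{new}_b$;
\item $u_i(c)$ copies of $\dw(i,\m{dec}_c)\,\dw\m{ack}$, for each $i\leq a$ and
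$c\in P$;
\item $v_i(c)$ copies of $\dw(i,\m{inc}_c)\,\dw\m{ack}$, for each $i\leq b$ and
$c\in P$;
\item $\dw\m{free}_1\cdots\dw\m{free}_b$.
\end{enumerate}
The controller begins with a round in which $a=0$ and the $v_i$ enumerate $M_0$. It
continues with any number of rounds for transitions of the net. It enters $s_f$
after a last round in which $a=b$ and the vectors $u_i=v_i$ enumerate $M_f$.

Between two rounds, every child that has synchronized with the root is in state
$\m{idle}$, and the counter vectors of these children form a marking. Part~1 of a
round selects pairwise distinct children, because a selected child is not idle
before part~4. A child selected by $\m{new}_i$ has not acted before, so its counters
are zero. In parts~2 and~3 only the $i$th selected child can accept $(i,o)$, and the
acknowledgement is available only after that child has performed $o$. So a completed
round is a firing of the corresponding transition, and the root reaches $s_f$ only if
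$M_f$ is coverable.

Conversely, a finite firing sequence uses finitely many names and increments. It can
therefore be simulated over a sufficiently wide tree of depth two. The construction
is polynomial when numbers are written in unary, and we obtain:

\begin{lemma}\label{lem:lower}
$(2,\infty)$-\Cov\ is $\FF_{\omega\cdot2}$-hard.
\end{lemma}

\subsection{Bounding the degree of the root}

Fix $d\geq2$, a PCA with $n=|S|$ states, and a target $s_f$. Up to isomorphism, the
configurations of depth at most $h$ form the normed order $T_h$ given by
\[
T_0=S,\qquad T_{h+1}=S\times\MM(T_h).
\]
Thus $\|C\|$ is the number of edges of $C$, and $C\preceq D$ means that $C$ is
obtained from $D$ by deleting proper subtrees.

Put $X=T_{d-1}$. The \emph{branches} of $C\in T_d$ are the subtrees rooted at the
children of its root. They belong to $X$, and their number is the \emph{degree}
$\deg C$. For $M\in\MM(X)$, we write $C+M$ for the configuration $C$ with the members
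of $M$ attached as additional branches. The set $X_{<t}$ of trees in $X$ with fewer
than $t$ edges has at most $(4n)^t$ elements.

For $C\in T_d$, let $\delta(C)\in\Nat\cup\{\infty\}$ be the least number of steps from
$C$ to a configuration whose root is in state $s_f$. Additional processes never
disable a step, so $C\preceq D$ implies $\delta(D)\leq\delta(C)$. Our goal is to bound
the finite values of $\delta$.

\begin{lemma}\label{lem:small}
If $\delta(C)\leq j$, then there is $E\preceq C$ with $\|E\|\leq j$ and
$\delta(E)\leq j$.
\end{lemma}
\begin{proof}
We use induction on $j$. If $\delta(C)=0$, keep the root only. Otherwise take a step
$C\to C'$ with $\delta(C')\leq j-1$. By induction, there is a nonempty set $V'$ of at
most $j$ processes, closed under parents, such that the restriction $C'|_{V'}$
satisfies $\delta(C'|_{V'})\leq j-1$. If no participant of the step belongs to $V'$,
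take $E=C|_{V'}=C'|_{V'}$. Otherwise let $V$ be $V'$ together with the participants.
This set is closed under parents and has at most $j+1$ elements. Since
$C|_V\to C'|_V\succeq C'|_{V'}$, we can take $E=C|_V$.
\end{proof}

We now make some branches available in unlimited supply.

\begin{definition}
A \emph{reservoir} is a downward-closed set $R\subseteq X$. We let
\[
\delta_R(C)=\min\{\delta(C+M)\mid M\in\MM(R)\}.
\]
For $t\in\Nat$, the reservoir $R$ is \emph{$t$-slow} if $\delta_R(C)=t$ for some
$C\in T_d$.
\end{definition}

Note that $\delta_\emptyset=\delta$, and that $\delta_R(C)$ can only decrease when $R$
or $C$ grows.

\begin{lemma}\label{lem:res}
Let $R$ be a reservoir.
\begin{enumerate}
\item If $\delta_R(C)\leq j$, then there are $E\preceq C$ and $M\in\MM(R)$ with
$\|E+M\|\leq j$ and $\delta(E+M)\leq j$.
\item If $R$ is $(t+1)$-slow, then it is $t$-slow. Hence, if $R$ is not $t$-slow, all
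finite values of $\delta_R$ are smaller than $t$.
\item If $R$ is $t$-slow, then it is contained in an inclusion-maximal $t$-slow
reservoir. If $R$ is itself a maximal $t$-slow reservoir, then every tree in
$X\setminus R$ dominates a tree in $X_{<t}\setminus R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $M_0\in\MM(R)$ with $\delta(C+M_0)\leq j$ and apply Lemma~\ref{lem:small}
to $C+M_0$. What remains of a member of $M_0$ is still in $R$, as $R$ is downward
closed.

(2) Let $\delta_R(C)=\delta(C+M)=t+1$ with $M\in\MM(R)$. Take a step $C+M\to C'$ with
$\delta(C')=t$. For every $M'\in\MM(R)$, the same step gives $C+M+M'\to C'+M'$.
Therefore
\[
t+1\leq\delta(C+M+M')\leq1+\delta(C'+M').
\]
It follows that $\delta_R(C')=t$.

(3) Let $R^{[t]}$ be the set of trees in $X$ that dominate no tree in
$X_{<t}\setminus R$. This is a reservoir that contains $R$ and agrees with $R$ on
$X_{<t}$. When $j\leq t$, all members of the multiset $M$ in (1) belong to $X_{<t}$.
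So $\delta_R(C)\leq j$ and $\delta_{R^{[t]}}(C)\leq j$ are equivalent for every
$j\leq t$, and $R^{[t]}$ is $t$-slow if $R$ is. For a given $t$ there are only finitely
many sets of the form $R^{[t]}$, which proves the first claim. If $R$ is maximal, then
$R=R^{[t]}$, which is the second claim.
\end{proof}

The next lemma is the central step. Its bound on the degree depends on $t$, however
large $j$ may be. Put $w(t)=t\cdot(4n)^t$.

\begin{lemma}\label{lem:degree}
Let $R$ be a maximal $t$-slow reservoir, and let $j$ be a finite value of $\delta_R$.
There is $E\in T_d$ with $\delta_R(E)=j$, $\|E\|\leq j$ and $\deg E\leq w(t)$.
\end{lemma}
\begin{proof}
Let $\delta_R(C)=j$, and choose $E\preceq C$ minimal subject to $\delta_R(E)\leq j$.
Then $\delta_R(E)=j$ by monotonicity, and $\|E\|\leq j$ by Lemma~\ref{lem:res}(1) and
minimality.

No branch of $E$ belongs to $R$, since such a branch could be deleted and drawn from
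the reservoir instead. By Lemma~\ref{lem:res}(3), each branch therefore dominates a
tree in $X_{<t}\setminus R$. Suppose that $\deg E>w(t)$. Then a single
$y\in X_{<t}\setminus R$ is dominated by more than $t$ branches of $E$.

Let $Y=\{x\in X\mid x\preceq y\}$ and $i=\delta_{R\cup Y}(E)$, so that $i\leq j$. The
reservoir $R\cup Y$ strictly contains $R$, so it is not $t$-slow. Hence $i<t$ by
Lemma~\ref{lem:res}(2). Lemma~\ref{lem:res}(1) now gives $E'\preceq E$, $M'\in\MM(Y)$
and $M\in\MM(R)$ with
\[
\|E'+M'+M\|\leq i<t\qquad\text{and}\qquad\delta(E'+M'+M)\leq i\leq j.
\]
In particular $\delta_R(E'+M')\leq j$ and $\deg E'+|M'|<t$.

An embedding of $E'$ into $E$ uses $\deg E'$ branches of $E$. It thus leaves more than
$|M'|$ unused branches that dominate $y$, and we can map the members of $M'$ to these.
So $E'+M'\preceq E$. The two configurations differ because $\deg(E'+M')<t<\deg E$.
This contradicts the minimality of $E$.
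\end{proof}

We can now extract the two nested bad sequences.

\begin{lemma}\label{lem:blocks}
Let $L$ be a finite value of $\delta$. There are integers
$0=t_0<t_1<\dots<t_{r+1}=L+1$, trees $x_1,\dots,x_r\in X$, and configurations
$E_0,\dots,E_L\in T_d$ such that:
\begin{enumerate}
\item the sequence $x_1,\dots,x_r$ is bad, and $\|x_i\|<t_i$;
\item for each $0\leq i\leq r$, the sequence $(E_j)_{t_i\leq j<t_{i+1}}$ is bad, and
its members satisfy $\|E_j\|\leq j$ and $\deg E_j\leq w(t_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The empty reservoir is $L$-slow. By Lemma~\ref{lem:res}(2) and~(3), we can successively
choose $R_L\subseteq R_{L-1}\subseteq\dots\subseteq R_0$ such that $R_j$ is a maximal
$j$-slow reservoir. Let $t_1<\dots<t_r$ be the indices $t\geq1$ with $R_t\neq R_{t-1}$.

For $1\leq i\leq r$, take a tree in $R_{t_i-1}\setminus R_{t_i}$. By
Lemma~\ref{lem:res}(3) it dominates some $x_i\in X_{<t_i}\setminus R_{t_i}$, and
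$x_i\in R_{t_i-1}$ by downward closure. If $i<i'$, then
$x_{i'}\in R_{t_{i'}-1}\subseteq R_{t_i}$, whereas $x_i\notin R_{t_i}$. So
$x_i\not\preceq x_{i'}$.

For $t_i\leq j<t_{i+1}$, the reservoir $R_j=R_{t_i}$ is $j$-slow, and it is a maximal
$t_i$-slow reservoir. Lemma~\ref{lem:degree} gives $E_j$ with
$\delta_{R_{t_i}}(E_j)=j$ and with the required bounds. For $j,j'$ in this range,
$E_j\preceq E_{j'}$ implies $j'\leq j$. So the sequence is bad.
\end{proof}

\subsection{Upper bound for depth-bounded PCA}

Let $\kappa_2=\omega\cdot2$, and let $\kappa_d=\Omega_{d-1}$ for $d\geq3$. We merge the
sequences of Lemma~\ref{lem:blocks} into one descending sequence of ordinals below
$\omega^{\kappa_d}$.

\begin{lemma}\label{lem:bound}
There is an increasing $p\in\mathscr{F}_{<\kappa_d}$, depending only on $d$, such that
every finite value $L$ of $\delta$ is at most $F_{\kappa_d}(p(n))$.
\end{lemma}
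\begin{proof}
Define $\xi_0=n$ and $\xi_{h+1}=\omega^{\xi_h}\cdot n$. Then $\xi_h<\Omega_{h+1}$, and
$T_h\cong W_{\xi_h}$ by~\eqref{eq:iso}. Put
\[
\eta=\xi_{d-2},\qquad \xi=\xi_{d-1}=\omega^\eta\cdot n,\qquad \theta=\eta\cdot\omega .
\]
If $\mu$ is the leading exponent of $\eta$, then $\theta=\omega^{\mu+1}$. Hence
$\eta\otimes m<\theta$ for every $m\in\Nat$.

Given a configuration of degree at most $m$, list its branches in some order and pad
the list with $\bot$. This is a reflection from these configurations into
\[
S\times(X\sqcup\{\bot\})^m\cong W_{\zeta_m},\qquad\text{where }
\zeta_m=n\otimes(\xi+1)^{\otimes m}.
\]
The leading exponent of $\zeta_m$ is $\eta\otimes m$. So $\zeta_m<\omega^\theta$ for
every $m$.

\emph{The descending sequence.}
Take the objects given by Lemma~\ref{lem:blocks}. Applying Lemma~\ref{lem:reify} to
$x_1,\dots,x_r$, we obtain $\xi=\alpha_0>\alpha_1>\dots>\alpha_r$. Applying it to
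$(E_j)_{t_i\leq j<t_{i+1}}$, for each $i$, we obtain a descending sequence
$(\beta_j)_{t_i\leq j<t_{i+1}}$ below $\zeta_{w(t_i)}<\omega^\theta$. Set
\[
\gamma_j=(\omega^\theta\otimes\alpha_i)\oplus\beta_j
\qquad\text{for }t_i\leq j<t_{i+1}.
\]
For a fixed $i$ these ordinals decrease with $j$, and they satisfy
$\omega^\theta\otimes\alpha_i\leq\gamma_j<\omega^\theta\otimes(\alpha_i+1)$. Since
$\xi+1<\omega^{\eta+1}$, we get
\[
\omega^{\theta\oplus\eta\oplus1}>\gamma_0>\gamma_1>\dots>\gamma_L .
\]
If $d=2$, then $\eta=n$ and $\theta=\omega$, so
$\theta\oplus\eta\oplus1=\omega+n+1<\omega\cdot2$. If $d\geq3$, then both $\eta$ and
$\omega$ are below $\Omega_{d-1}$, and the ordinals below $\Omega_{d-1}$ are closed
under $\oplus$ and $\otimes$. As $\theta\leq\eta\otimes\omega$, this gives
$\theta\oplus\eta\oplus1<\Omega_{d-1}$. In both cases $\gamma_0<\omega^{\kappa_d}$.

\emph{The sizes.}
For fixed $d$, the sizes $N(\xi)$ and $N(\theta)$ are polynomial in $n$. Let
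$t_i\leq j<t_{i+1}$. We have $i\leq t_i\leq j$, and $x_1,\dots,x_i$ and
$E_{t_i},\dots,E_j$ all have norm at most $j$. Moreover
$N(\zeta_{w(t_i)})\leq n(N(\xi)+1)^{w(j)}$. So Lemma~\ref{lem:reify} gives
\[
N(\alpha_i)\leq N(\xi)+e\bigl(N(\xi)+j\bigr),\qquad
N(\beta_j)\leq e\bigl(n(N(\xi)+1)^{w(j)}+j+1\bigr).
\]
Hence $N(\gamma_j)\leq q(n+j)$ for a primitive recursive $q$ that depends only on $d$.
We conclude with Theorem~\ref{thm:length}.
\end{proof}

The algorithm is now the following. For $j=0,1,2,\dots$, compute by exhaustive search
the list of all $E\in T_d$ with $\|E\|\leq j$ and $\delta(E)=j$. Accept if the list
contains an initial configuration, and reject if it is empty.

If $\delta(C)=j$, then the $j$th list contains some $E\preceq C$ by
Lemma~\ref{lem:small}, and $E$ is initial if $C$ is. By Lemma~\ref{lem:res}(2) for
$R=\emptyset$, no earlier list is empty. So the algorithm is correct. By
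Lemma~\ref{lem:bound} it stops at some $j\leq F_{\kappa_d}(p(n))+1$, and its running
time is elementary in this number and in the size of the input. The problem thus
belongs to $\FF_{\kappa_d}$. Together with Lemma~\ref{lem:lower} and
Theorem~\ref{thm:known}(1), this proves our main result.

\begin{theorem}\label{thm:main}
$(d,\infty)$-\Cov\ for PCA is $\FF_{\omega\cdot2}$-complete for $d=2$, and
$\FF_{\Omega_{d-1}}$-complete for every fixed $d\geq3$.
\end{theorem}

The equivalence in Theorem~\ref{thm:known}(1) transfers it to nested counter systems.

\begin{corollary}
Coverability for $d$-NCS is $\FF_{\omega\cdot2}$-complete for $d=2$, and
$\FF_{\Omega_{d-1}}$-complete for every fixed $d\geq3$.
\end{corollary}

\begin{remark}
With resets, coverability at depth $d$ is $\FF_{\Omega_d}$-complete~\cite{BS26}. So for
$d\geq2$, resets are worth exactly one level of nesting. In their presence, our
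argument fails at Lemma~\ref{lem:res}(2), because a reset at the root may destroy the
added branches $M'$.
\end{remark}

\section{Phase-bounded PCA}

Throughout this section, $d$ is either fixed in $\{2,3,\dots\}\cup\{\infty\}$ or given
in unary. We first treat coverability with a binary phase bound, and then
\PB.

\subsection{Phase bounds in binary}

The $2\ES$ lower bound of~\cite{DMS26} lets each child of the root store the name of a
place of a succinct Petri net. We keep this idea, but use names of exponential length,
which a child handles by means of Lipton's construction.

In a \emph{transducer-defined Petri net}, the places are the words of a length $\ell$
given in unary. Each transition has at most three input and output places in total, and
the transitions are specified by finite transducers that accept the corresponding tuples
of words. Coverability asks whether, starting with one token on a place
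$u_{\mathit{init}}$, one can put a token on a place $u_{\mathit{fin}}$.

\begin{theorem}[\cite{BMTZ20}]\label{thm:tdpn}
Coverability for transducer-defined Petri nets is $2\ES$-complete under polynomial-time
reductions.
\end{theorem}

The second result concerns nondeterministic counter machines whose counters start at
zero. A transition either performs a counter instruction or carries a visible action.

\begin{theorem}[{\cite{Lip76}, see \cite[Section~7]{Esp98}}]\label{thm:lipton}
Given $m$ in unary and a machine with zero tests whose counters never exceed $2^{2^m}$,
one can construct in polynomial time a machine without zero tests whose finite runs
produce the same sequences of actions.
\end{theorem}

Actions are not part of the usual statement, but the construction preserves them. It
adds an initialization and replaces each counter instruction by a gadget. A gadget can
be completed whenever the instruction is enabled, and every completed execution has the
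effect of the instruction. The rest of the control graph is unchanged.

A tape of exponential length can be stored in counters of doubly exponential
value~\cite{FMR68}. So, by Theorem~\ref{thm:lipton} and Remark~\ref{rem:devices}, a
process can run any fixed nondeterministic Turing machine on a hard-wired input $x$ in
space $2^{\mathrm{poly}(|x|)}$, with the visible actions of the machine as upward
synchronizations. This takes polynomially many states, and the children of the process
are used only as counters. We call such a process a \emph{client}. Its upward actions
always form a sequence that the machine can produce, and every such finite sequence is
possible if it has enough children. A client is started from $\sinit$ by an upward
synchronization that names its kind.

\smallskip
Let $\mathcal{L}\in3\ES$. Padding each input to a suitable exponential length turns
$\mathcal{L}$ into a language in $2\ES$. By Theorem~\ref{thm:tdpn}, one can therefore
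compute from $x$, in time $2^{\mathrm{poly}(|x|)}$, a coverability instance
$\mathcal{N}_x$ that is positive exactly when $x\in\mathcal{L}$. After encoding letters,
its places are binary words of some length $\ell\leq2^{\mathrm{poly}(|x|)}$. The
reduction does not construct $\mathcal{N}_x$. Instead, each client computes it on its
own tape.

For $u\in\{0,1\}^\ell$ and a tag $Z\in\{\m{T},\m{W}\}$, write
$\langle u\rangle_Z=(Z,u_1)\cdots(Z,u_\ell)$. We use the following clients.
\begin{itemize}
\item A \emph{token} is started by $\m{create}$. It guesses $u$ and performs
$\langle u\rangle_{\m{T}}\;\m{end}\;\m{consume}\;\langle u\rangle_{\m{T}}\;\m{end}$.
\item A \emph{worker} is started by $\m{fire}$. It guesses a transition of
$\mathcal{N}_x$ and checks it against the transducers. It then performs
$\m{in}\,\langle u\rangle_{\m{W}}$ for each input place $u$, then
$\m{out}\,\langle u\rangle_{\m{W}}$ for each output place $u$, and finally $\m{done}$.
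\item Two special workers are started by $\m{first}$ and $\m{last}$. They perform
$\m{out}\,\langle u_{\mathit{init}}\rangle_{\m{W}}\,\m{done}$ and
$\m{in}\,\langle u_{\mathit{fin}}\rangle_{\m{W}}\,\m{done}$, respectively.
\end{itemize}
The controller reaches $s_f$ after any sequence of downward synchronizations in
$\m{first}\,B\,(\m{fire}\,B)^*\,\m{last}\,B$, where
\[
B=\Bigl((\m{in}\;\m{consume}+\m{out}\;\m{create})\,
\bigl((\m{W},0)(\m{T},0)+(\m{W},1)(\m{T},1)\bigr)^*\,\m{end}\Bigr)^*\,\m{done}.
\]

The current marking is given by the words of those tokens whose next upward action is
$\m{consume}$. During an occurrence of $B$, only the worker that has just been started
can synchronize with the root, since all earlier workers have performed $\m{done}$.
Likewise, between a $\m{create}$ or $\m{consume}$ and the next $\m{end}$, only the token
just addressed can exchange bits. This token offers $\m{end}$ after exactly $\ell$ bits,
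so its word equals the place announced by the worker. Hence a completed occurrence of $B$
fires the transition chosen by the worker, and the root reaches $s_f$ only if
$u_{\mathit{fin}}$ is coverable. Conversely, every firing sequence can be reproduced in
this way over a sufficiently wide tree of depth two.

In any run over any tree, a client makes at most $3\ell+5$ upward synchronizations, so it
has at most $6\ell+11$ phases. All other processes synchronize in one direction only. We
take for $k$ an upper bound on $6\ell+11$ of the form $2^{\mathrm{poly}(|x|)}$, and
obtain:

\begin{lemma}\label{lem:binary}
Let $\mathcal{L}\in3\ES$. From a word $x$ one can compute in polynomial time a PCA, a
state $s_f$ and a number $k$ in binary, such that all runs of the PCA are
$k$-phase-bounded and, for every $2\leq d\leq\infty$, the state $s_f$ is
$(d,k)$-coverable if and only if $x\in\mathcal{L}$.
\end{lemma}

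For the matching upper bound, write $k$ in unary and apply
Theorem~\ref{thm:known}(2). This gives:

\begin{theorem}\label{thm:binary}
$(d,k)$-\Cov\ with $k$ given in binary is $3\ES$-complete.
\end{theorem}

\subsection{Deciding phase-boundedness}

Although \PB\ quantifies over all runs, a shortest counterexample exceeds the bound by
only one phase. This allows a reduction to phase-bounded coverability.

Given $\Aa$ and $k$, let $\Aa_k$ be the PCA that extends each state of $\Aa$ with the
number of phases begun so far and with the direction of the last synchronization.
Transitions that would begin phase $k+1$ are omitted. The runs of $\Aa_k$ correspond to
the $k$-phase-bounded runs of $\Aa$, and the size of $\Aa_k$ is polynomial in that of
$\Aa$ and in the value of $k$.

\paragraph{Upper bound.}
We extend $\Aa_k$ to a PCA $\Aa'$. The omitted transitions are restored and lead to a new
state $\m{alarm}$. With a new message $\m{err}$ and a new state $\m{stop}$, we add
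\[
\m{alarm}\act{\up\m{err}}\m{stop},\qquad\text{and}\qquad
s\act{\dw\m{err}}\m{alarm}\quad\text{for every state $s$ of $\Aa_k$.}
\]
A process has at most $k$ phases within $\Aa_k$, and makes at most two further
synchronizations. So every run of $\Aa'$ is $(k+2)$-phase-bounded.

Suppose that a run of $\Aa$ violates the bound $k$, and simulate its shortest violating
prefix in $\Aa'$. The last step puts one or both of its participants in state
$\m{alarm}$, and all other processes are in states of $\Aa_k$. From the highest process
in state $\m{alarm}$, the message $\m{err}$ carries this state to the root. Conversely,
the first step of a run of $\Aa'$ that enters $\m{alarm}$ must use a restored transition.
The run up to this step is then a violating run of $\Aa$ over the same tree.

So $\Aa$ is a positive instance exactly when $\m{alarm}$ is not $(d,k+2)$-coverable in
$\Aa'$. By Theorem~\ref{thm:known}(2), this can be decided in $\ES$ for fixed $k$, in
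$2\ES$ for unary $k$, and in $3\ES$ for binary $k$.

\paragraph{Lower bound.}
Let $\Bb$ be a PCA all of whose runs are $k$-phase-bounded, with a set of target states.
Deciding whether a target is coverable at depth $d$ is hard for the three classes above,
respectively. For fixed and unary $k$, take $\Bb=\Aa_k$ and use
Theorem~\ref{thm:known}(2). For binary $k$, use Lemma~\ref{lem:binary}.

We construct a PCA $\Bb'$ with a new initial state $\iota$, from which $\tau$-transitions
lead to the initial states of two copies of $\Bb$. The first copy is unchanged. In the
second copy we delete all upward transitions and add a loop $\dw\m{go}$ on each target.
We also add, with new states and messages,
\[
\iota\act{\up\m{go}}s_1\act{\dw\m{ping}}s_2\act{\up\m{go}}s_1,\qquad
\iota\act{\up\m{ping}}s_3\act{\up\m{ping}}s_3 .
\]

If a target is coverable in $\Bb$ at depth $d$, then the root can reach it in the second
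copy. Attach a fresh path of two processes to the root, which is allowed as $d\geq2$. The
upper process of this path can alternate between $\m{go}$ and $\m{ping}$ as often as we
like, so $\Bb'$ violates the bound.

Conversely, a run of $\Bb'$ without $\m{go}$ is a run of $\Bb$, once we erase the initial
$\tau$-steps and identify the copies. So every violating run contains $\m{go}$. Just
before the first $\m{go}$, some process is in a target of the second copy, and it has
never synchronized with its parent. The steps taken so far within its subtree cover a
target in $\Bb$, over a tree of depth at most $d$. We have proved:

\begin{theorem}\label{thm:pb}
$(d,k)$-\PB\ is $\ES$-complete for each fixed finite $k\geq1$, $2\ES$-complete for $k$
given in unary, and $3\ES$-complete for $k$ given in binary.
\end{theorem}

The remaining case $d=1$ is trivial, since every run then has one phase.

\section{Conclusion}

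The complexity of safety checking for rendez-vous systems over trees is now known at
every fixed depth. For $d=1,2,3,4,\dots$ the problem is complete for $\ES$,
$\FF_{\omega\cdot2}$, $\FF_{\omega^\omega}$, $\FF_{\omega^{\omega^\omega}}$, and so on,
and so is coverability for nested counter systems without resets. We have also shown
that, from depth two on, checking a phase bound has the same complexity as checking
safety under that bound.

Our analysis lets the number of states grow with the input. It would be interesting to
find matching upper and lower bounds on the length of shortest runs as a function of both
the depth and the number of states.

\begin{thebibliography}{99}

\bibitem{AK86} K.~R. Apt and D.~Kozen.
Limits for automatic verification of finite-state concurrent systems.
\emph{Inf. Process. Lett.}, 22(6):307--309, 1986.

\bibitem{BS26} A.~R. Balasubramanian and F.~Schmidt.
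The complexity of nested reset counter systems.
In \emph{LICS 2026}, LIPIcs 380. arXiv:2605.14850.

\bibitem{BMTZ20} P.~Baumann, R.~Majumdar, R.~S. Thinniyam, and G.~Zetzsche.
The complexity of bounded context switching with dynamic thread creation.
In \emph{ICALP 2020}, LIPIcs 168.

\bibitem{DT16} N.~Decker and D.~Thoma.
On freeze LTL with ordered attributes.
In \emph{FoSSaCS 2016}. arXiv:1504.06355.

\bibitem{DMS26} R.~Delpy, A.~Muscholl, and G.~Sutre.
On parameterized verification over tree topologies.
In \emph{CONCUR 2026}, LIPIcs 391. arXiv:2606.27172.

\bibitem{DMP25} F.~Di~Cosmo, S.~Mal, and T.~Prince.
A lower bound on conservative elementary object systems coverability.
arXiv:2504.03591, 2025.

\bibitem{Esp98} J.~Esparza.
Decidability and complexity of Petri net problems: an introduction.
In \emph{Lectures on Petri Nets I}, LNCS 1491, pages 374--428, 1998.

\bibitem{FMR68} P.~C. Fischer, A.~R. Meyer, and A.~L. Rosenberg.
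Counter machines and counter languages.
\emph{Math. Systems Theory}, 2(3):265--283, 1968.

\bibitem{GS92} S.~M. German and A.~P. Sistla.
Reasoning about systems with many processes.
\emph{J. ACM}, 39(3):675--735, 1992.

\bibitem{LS16} R.~Lazi\'c and S.~Schmitz.
The complexity of coverability in $\nu$-Petri nets.
In \emph{LICS 2016}, pages 467--476.

\bibitem{Lip76} R.~J. Lipton.
The reachability problem requires exponential space.
Technical report, Yale University, 1976.

\bibitem{Rac78} C.~Rackoff.
The covering and boundedness problems for vector addition systems.
\emph{Theor. Comput. Sci.}, 6:223--231, 1978.

\bibitem{RV17} F.~Rosa-Velardo.
Ordinal recursive complexity of unordered data nets.
\emph{Inf. Comput.}, 254:41--58, 2017.

\bibitem{Sch14} S.~Schmitz.
Complexity bounds for ordinal-based termination.
In \emph{RP 2014}. arXiv:1407.5896.

\bibitem{Sch16} S.~Schmitz.
Complexity hierarchies beyond Elementary.
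\emph{ACM Trans. Comput. Theory}, 8(1), 2016. arXiv:1312.5686.

\bibitem{SS11} S.~Schmitz and Ph.~Schnoebelen.
Multiply-recursive upper bounds with Higman's lemma.
In \emph{ICALP 2011}.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:reify}}\label{app:reify}

We use the method of residuals~\cite{SS11,RV17,BS26}. For $x\in A$, let
$A/x=\{y\in A\mid x\not\preceq y\}$. Define a monotone primitive recursive function by
\[
f(0,u)=0,\qquad f(a+1,u)=(u+2)^2\,(a+1)^{u+1}\,\bigl(f(a,u)+1\bigr).
\]

\begin{lemma}\label{lem:residual}
For every $x\in W_\alpha$ there is $\alpha'<\alpha$ such that
$W_\alpha/x\hookrightarrow W_{\alpha'}$ and $N(\alpha')\leq f(N(\alpha),\|x\|)$.
\end{lemma}
\begin{proof}
We use induction on $N(\alpha)$ and the isomorphisms~\eqref{eq:iso}. Write
$N(\alpha)=a+1$ and $u=\|x\|$. If $\alpha=1$, the residual is empty and we take
$\alpha'=0$. Three cases remain, and in each of them the bound that we obtain on
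$N(\alpha')$ is at most $f(a+1,u)$.

\emph{Case 1: $\alpha=\beta\oplus\gamma$ with $\beta,\gamma>0$.}
Assume by symmetry that $x\in W_\beta$. Then
$W_\alpha/x\cong(W_\beta/x)\sqcup W_\gamma$. Let $\beta'$ be given by induction, and take
$\alpha'=\beta'\oplus\gamma<\alpha$. Its size is at most $f(a,u)+a$.

\emph{Case 2: $\alpha=\omega^{\beta_1\oplus\beta_2}$ with $\beta_1,\beta_2>0$.}
Put $\alpha_i=\omega^{\beta_i}$, and write
$x=(x_1,x_2)\in W_{\alpha_1}\times W_{\alpha_2}$. A pair that does not dominate $x$ fails
to do so in some coordinate. Choosing such a coordinate gives
\[
W_\alpha/x\hookrightarrow
\bigl((W_{\alpha_1}/x_1)\times W_{\alpha_2}\bigr)\sqcup
\bigl(W_{\alpha_1}\times(W_{\alpha_2}/x_2)\bigr).
\]
With $\alpha_1',\alpha_2'$ given by induction, take
$\alpha'=(\alpha_1'\otimes\alpha_2)\oplus(\alpha_1\otimes\alpha_2')$. Both summands are
below $\alpha$, which is a power of $\omega$, so $\alpha'<\alpha$. The size of $\alpha'$
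is at most $2a\,f(a,u)$.

\emph{Case 3: $\alpha=\omega^\beta$ with $\beta=\omega^\gamma$.}
Here $x$ is a multiset with members $x_1,\dots,x_r\in W_\beta$, where $r\leq u$ and
$\|x_i\|\leq u$. Let $M\in\MM(W_\beta)$. If every $x_i$ is dominated by at least $r$
members of $M$, then a greedy choice shows $x\preceq M$. So for $M\in W_\alpha/x$ there
is an index $i$ such that exactly $j<r$ members of $M$ dominate $x_i$. Choose such an
$i$, list these $j$ members, and keep the others as a multiset. This gives
\[
W_\alpha/x\hookrightarrow
\bigsqcup_{i=1}^{r}\ \bigsqcup_{j=0}^{r-1}\ (W_\beta)^j\times\MM(W_\beta/x_i),
\]
where both sides are empty if $r=0$. With $\beta_i'<\beta$ given by induction for $x_i$,
take
\[
\alpha'=\bigoplus_{i=1}^{r}\ \bigoplus_{j=0}^{r-1}\
\beta^{\otimes j}\otimes\omega^{\beta_i'} .
\]
The ordinals $\beta$ and $\omega^{\beta_i'}$ are below $\alpha=\omega^{\omega^\gamma}$.
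Closure under $\oplus$ and $\otimes$ gives $\alpha'<\alpha$. The size of $\alpha'$ is at
most $u^2a^u\bigl(f(a,u)+1\bigr)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reify}]
Map the sequence into $W_\alpha$, where it remains bad. The images of $z_2,\dots,z_r$ lie
in the residual by the image of $z_1$. Lemma~\ref{lem:residual} therefore maps them to a
bad sequence in $W_{\alpha_1}$ for some $\alpha_1<\alpha$, without increasing norms.
Repeating this, we obtain $\alpha=\alpha_0>\alpha_1>\dots>\alpha_r$ with
$N(\alpha_i)\leq f(N(\alpha_{i-1}),\|z_i\|)$. It suffices to let $e(u)$ be the result of
applying the map $a\mapsto a+f(a,u)$ exactly $u$ times, starting from $u$.
\end{proof}

\end{document}
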